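\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium points of positive matrix charges]
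{Equilibrium points of positive matrix charges.
Optimal de Bruijn-Springer relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium points of a planar system of positive semidefinite $r\times r$
charges are the eigenvalues of a codimension $r$ compression of a normal
matrix. For $r=1$ Borcea proved weighted majorization relations between the
elementary symmetric functions of $k$ equilibrium points and those of $k$
charged points. We show that for every $r$ these functions and the $k$ points
themselves are jointly majorized, with explicit determinantal weights. For
$r\ge3$ this is optimal: the relation fails for every larger permutation
invariant space of polynomials. For collinear charges of any size, and for
scalar charges, the optimal space consists of all multiaffine polynomials.
Accordingly, the hierarchy of de Bruijn-Springer relations conjectured by
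Borcea holds in the last two cases, and its inertia laws hold for all matrix
charges, whereas the full hierarchy is false for $3\times3$ charges. For
nonnegative test functions the inequalities extend to all convergent infinite
systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s-intro}

Let $z_1,\ldots,z_n\in\bC$ and suppose that $z_i$ carries a positive
semidefinite $r\times r$ matrix $A_i$. The force exerted by these matrix
charges is
\begin{equation}\label{force}
f(z)=\sum_{i=1}^n\frac{A_i}{z-z_i},
\end{equation}
and the equilibrium points are the zeros of $\det f$. When $r=1$ they are the
critical points of a logarithmic potential, or of a polynomial if the charges
are equal. In general they are the eigenvalues of the compression of a normal
matrix to a subspace of codimension $r$, and all such compressions arise in
this way.

The scalar case has a long history. De Bruijn and Springer \cite{BS}
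conjectured that the mean of a convex function over the critical points of a
polynomial is at most its mean over the zeros. Malamud \cite{Ma} and Pereira
\cite{P} proved this by compressing normal matrices to hyperplanes, and Malamud
also treated products of $k$ critical points. Borcea \cite{Bo} extended these
relations to unequal charges and to all elementary symmetric functions of $k$
points. In each of these results a $k$-tuple enters only through symmetric
polynomials. Borcea conjectured a hierarchy of relations involving nonsymmetric
polynomials, among them inertia laws for polygons \cite[Conjecture 1]{Bo}.
Recent refinements in the scalar case concern reciprocal moments \cite{Ho} and
polynomials whose zeros have centroid $0$ \cite{Zh}. The location of the
eigenvalues of compressions of higher codimension is studied in \cite{DW,HMP}.
Our aim is to find out exactly which relations of de Bruijn-Springer type are
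valid for arbitrary matrix charges.

In \S\ref{s-maj} we attach such a relation to every finite-dimensional
permutation invariant space $\calF$ of polynomials in $k$ variables that
contains the affine functions. We also express it in terms of random labelings
of the charged points.

The results are stated in \S\ref{s-main}. First, all matrix charges satisfy the
relation for the space spanned by the affine and the elementary symmetric
functions (Theorem~\ref{t-all}). This extends the majorization relations of
\cite{Bo} to arbitrary codimension and at the same time enlarges the class of
test functions, which now includes all symmetric convex functions on $\bC^k$.
Second, all multiaffine polynomials are allowed if the points are collinear, if
the charges are scalar, or if the test function is quadratic
(Theorem~\ref{t-multi}). Third, these spaces are the largest possible: the
former for each size $r\ge3$, the latter for collinear and for scalar charges
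(Theorem~\ref{t-opt}). Even the particular inequalities conjectured in
\cite{Bo} break down for $r=3$ (Theorem~\ref{t-false}). Finally, we pass to
infinite systems, assuming only that the force converges (Theorem~\ref{t-inf}).

The proofs occupy \S\ref{s-proofs}. To the compression technique of
\cite{Ma,P} we add Lyons' comparison theorem for determinantal measures
\cite{Ly}, two maximum principles, and an explicit configuration of six points
on a triangle. The classification remains open for non-collinear charges of
size exactly $2$. This is discussed in \S\ref{s-open}.

\section{Weighted majorization along a space of polynomials}\label{s-maj}

\begin{notation}
Let $[n]=\{1,\ldots,n\}$, let $Q_{k,n}$ be the set of $k$-element subsets of
$[n]$, and let $\Sigma_k$ be the symmetric group. For $z\in\bC^n$, a set
$S\subseteq[n]$ and an injection $\tau:[k]\to[n]$ we write
$z_S=(z_i)_{i\in S}$ and $z_\tau=(z_{\tau(1)},\ldots,z_{\tau(k)})$. In
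particular, $x_\pi$ is defined for $x\in\bC^k$ and $\pi\in\Sigma_k$. The $m$th
elementary symmetric function of $k$ variables is denoted by $\Pi_{k,m}$.
\end{notation}

\begin{definition}
A finite-dimensional complex subspace $\calF$ of $\bC[x_1,\ldots,x_k]$ is
{\em admissible} if it contains $1,x_1,\ldots,x_k$ and is invariant under
permutations of the variables. A function $\Psi:\bC^k\to\bR$ is
{\em $\calF$-convex} if
\begin{equation}\label{fconvex}
\Psi=\Phi(F_1,\ldots,F_N)
\end{equation}
for some $F_1,\ldots,F_N\in\calF$ and some convex $\Phi:\bC^N\to\bR$.
\end{definition}

The definition is modeled on Ball's polyconvexity \cite{Ba}. Two admissible
spaces will be important: the space $\calM_k$ of {\em multiaffine} polynomials,
that is, those of degree at most one in each variable, and its subspace
$$\calE_k=\operatorname{span}\{1,x_1,\ldots,x_k,\Pi_{k,2},\ldots,\Pi_{k,k}\}.$$
Their dimensions are $2^k$ and $2k$, so they coincide only for $k\le2$.

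If $\Psi$ is $\calF$-convex and $x^*\in\bC^k$, a supporting hyperplane of
$\Phi$ gives an $F\in\calF$ with $\Re F\le\Psi$ on $\bC^k$ and
$\Re F(x^*)=\Psi(x^*)$. We say that $F$ {\em supports} $\Psi$ at $x^*$.

The following is a variant of the theorems of Sherman \cite{Sh} and Strassen
\cite{St}; compare \cite[Theorem 1]{Bo}.

\begin{lemma}\label{l-label}
Let $\calF$ be admissible, let $w\in\bC^k$ and $z\in\bC^n$, and let $P$ be a
probability measure on $Q_{k,n}$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Psi(w)\le\sum_SP(S)\Psi(z_S)$ for all symmetric $\calF$-convex
$\Psi$.
\item[(ii)] There is a random injection $\tau:[k]\to[n]$ whose range has law
$P$ and which satisfies $\bE F(z_\tau)=F(w)$ for all $F\in\calF$.
\end{itemize}
\end{lemma}

\begin{proof}
Jensen's inequality shows that (ii) implies (i). Conversely, as $\tau$ runs
through the random injections whose range has law $P$, the functionals
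$F\mapsto\bE F(z_\tau)$ fill a compact convex subset $C$ of the dual space
$\calF^*$. Every real linear form on $\calF^*$ is $\Lambda\mapsto\Re\Lambda(F)$
for some $F\in\calF$. Its maximum on $C$ is $\sum_SP(S)\Psi(z_S)$, where
$\Psi(x)=\max_\pi\Re F(x_\pi)$. This $\Psi$ is symmetric and $\calF$-convex, so
by (i) the maximum is at least $\Re F(w)$. Hence evaluation at $w$ cannot be
separated from $C$, and it belongs to $C$.
\end{proof}

We next fix a normalization for \eqref{force}. By repeating points we may split
the charges into summands of rank at most one. If the total charge is
invertible, a congruence turns it into the identity without moving the zeros of
$\det f$.

\begin{definition}\label{d-conf}
A {\em configuration of size $r$} consists of points $z_1,\ldots,z_n\in\bC$,
not necessarily distinct, and charges $A_i=u_iu_i^*$, where $u_i\in\bC^r$ and
$\sum_iA_i=I_r$. Zero charges are allowed. Put $d=n-r$. The {\em equilibrium
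points} $w_1,\ldots,w_d$ are the zeros, listed with multiplicity, of
$$q(z)=\det f(z)\prod_{i=1}^n(z-z_i),$$
which is a monic polynomial of degree $d$ by Lemma~\ref{l-comp} below. The
{\em weight} of a set $S\subseteq[n]$ is
$$b_S=\det\Big(I_r-\sum_{i\in S}A_i\Big).$$
Let $\calF$ be an admissible space in $k\le d$ variables. The configuration
satisfies the {\em de Bruijn-Springer relation for $\calF$} if
\begin{equation}\label{dbs}
\sum_{J\in Q_{k,d}}\Psi(w_J)\le\sum_{S\in Q_{k,n}}b_S\,\Psi(z_S)
\end{equation}
for every symmetric $\calF$-convex function $\Psi$.
\end{definition}

The condition $1\le k\le d$ is understood in all statements about \eqref{dbs}.
For scalar charges $a_i$ one has $b_S=1-\sum_{i\in S}a_i$, which are the
weights used in \cite{Bo}.

\section{Geometry of equilibrium points: main results}\label{s-main}

\subsection{Relations for finite configurations}

\begin{theorem}\label{t-all}
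Every configuration, of any size, satisfies the de Bruijn-Springer relation for
$\calE_k$. In particular, \eqref{dbs} holds for every symmetric convex function
$\Psi:\bC^k\to\bR$.
\end{theorem}

\begin{remark}
For $r=1$ and $\Psi=\Phi(\Pi_{k,1},\ldots,\Pi_{k,k})$, Theorem~\ref{t-all} and
Sherman's theorem give the majorization relations of
\cite[Theorems 2--3 and Corollary 3]{Bo}. For such $\Psi$ the compound matrix
argument of \cite{Ma,Bo} works in any codimension. The point of
Theorem~\ref{t-all} is that $\Psi$ may also depend on the individual
coordinates. For example, $\Psi(x)$ may be the diameter of
$\{x_1,\ldots,x_k\}$, or the moment
$$\int\dist(t_1x_1+\cdots+t_kx_k,\ell)^\alpha\,dt,\qquad\alpha\ge1,$$
where $\ell$ is a line in $\bR^3\supset\bC$ and $t$ runs over the standard
simplex. The last choice gives the inertia laws of \cite[\S5]{Bo} for all
matrix charges.
\end{remark}

\begin{remark}
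Applying \eqref{dbs} to $\pm\Re\Pi_{k,k}$ and $\pm\Im\Pi_{k,k}$ gives
$\Pi_{d,k}(w)=\sum_Sb_S\prod_{i\in S}z_i$. Thus the $b_S$ are the only possible
weights that do not depend on the positions $z_i$.
\end{remark}

\begin{theorem}\label{t-multi}
Inequality \eqref{dbs} holds for a symmetric $\calM_k$-convex function $\Psi$
in each of the following cases:
\begin{itemize}
\item[(i)] the points $z_1,\ldots,z_n$ are collinear;
\item[(ii)] $r=1$;
\item[(iii)] the function $\Phi$ in \eqref{fconvex} is a polynomial of degree at
most two on $\bC^N=\bR^{2N}$.
\end{itemize}
\end{theorem}

The hierarchy in \cite[Conjecture 1]{Bo} is inequality \eqref{dbs} for $r=1$
and the functions
\begin{equation}\label{hier}
\Psi(x)=\sum_{\pi\in\Sigma_k}
\Phi\big(\Pi_{k,m}(t_{\pi(1)}x_1,\ldots,t_{\pi(k)}x_k)\big),
\end{equation}
where $1\le m\le k$, $t\in\bC^k$ and $\Phi:\bC\to\bR$ is convex. These
functions are symmetric and $\calM_k$-convex, and they are $\calE_k$-convex if
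$m=1$ or $m=k$. This gives the following corollary.

\begin{corollary}\label{c-hier}
Inequality \eqref{dbs} holds for the functions \eqref{hier} whenever
$m\in\{1,k\}$, or the points are collinear, or $r=1$, or $\Phi$ is quadratic.
\end{corollary}

\subsection{Optimality}

The spaces in Theorems~\ref{t-all} and~\ref{t-multi} cannot be enlarged.

\begin{theorem}\label{t-opt}
Let $\calF$ be an admissible space in $k$ variables.
\begin{itemize}
\item[(i)] Fix $r\ge3$. All configurations of size $r$ satisfy the
de Bruijn-Springer relation for $\calF$ if and only if $\calF\subseteq\calE_k$.
\item[(ii)] Fix $r\ge1$. All collinear configurations of size $r$ satisfy it if
and only if $\calF\subseteq\calM_k$.
\item[(iii)] All configurations of size $1$ satisfy it if and only if
$\calF\subseteq\calM_k$.
\end{itemize}
\end{theorem}

The functions \eqref{hier} form a small part of the $\calM_k$-convex ones, so
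Theorem~\ref{t-opt} does not decide whether Corollary~\ref{c-hier} needs any
hypothesis. It does.

\begin{theorem}\label{t-false}
There are a configuration of size $3$ with $n=8$ and a function of the form
\eqref{hier} with $k=5$ and $m=3$ for which \eqref{dbs} fails.
\end{theorem}

\subsection{Infinite systems of charges}

Let $z_i\in\bC$ and $A_i=u_iu_i^*$ for $i\in\bN$, where the vectors $u_i$ span
$\bC^r$. Assume that $f(z)=\sum_{i=1}^\infty A_i/(z-z_i)$ converges locally
uniformly on an open set $\Omega$ containing none of the $z_i$. Let $(w_j)$ be
the isolated zeros of $\det f$ in $\Omega$, listed with multiplicity. For a
finite set $S\subset\bN$ put
\begin{equation}\label{binf}
b_S=\lim_{N\to\infty}
\frac{\det\big(\sum_{i\le N,\ i\notin S}A_i\big)}
{\det\big(\sum_{i\le N}A_i\big)}.
\end{equation}

\begin{theorem}\label{t-inf}
The limits \eqref{binf} exist and lie in $[0,1]$. Let $\Psi\ge0$ be symmetric.
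Assume that $\Psi$ is $\calE_k$-convex, or that it is $\calM_k$-convex and one
of the conditions of Theorem~\ref{t-multi} holds. Then
$$\sum_{|J|=k}\Psi(w_J)\le\sum_{|S|=k}b_S\,\Psi(z_S),$$
where both sides may be infinite.
\end{theorem}

\begin{remark}
The case $r=k=1$ was proved in \cite[Theorem 7]{Bo} for summable charges that
lie in a disk and converge to a point of its boundary. In Theorem~\ref{t-inf}
the points may be unbounded and the total charge may be infinite.
\end{remark}

\section{Proofs of the main results}\label{s-proofs}

\subsection{Proof of Theorem~\ref{t-all}}

Let $Z=\diag(z_1,\ldots,z_n)$. Given a subspace $V\subseteq\bC^n$ with
orthonormal basis $v_1,\ldots,v_k$, let $M$ be the $n\times k$ matrix with these
columns, and let $M_S$ be its submatrix with rows in $S$. Write $Z_V=M^*ZM$ for
the compression of $Z$ to $V$ and $w(V)\in\bC^k$ for the list of its
eigenvalues. Put
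$$P_V(S)=|\det M_S|^2,\qquad S\in Q_{k,n}.$$
These numbers do not depend on the basis. By the Cauchy-Binet formula,
\begin{equation}\label{cb}
\det\big(M^*\diag(\xi_1,\ldots,\xi_n)M\big)=\sum_SP_V(S)\prod_{i\in S}\xi_i.
\end{equation}
Taking the value and the first derivatives at $\xi=(1,\ldots,1)$, we see that
$P_V$ is a probability measure and that
\begin{equation}\label{marg}
\sum_{S\ni i}P_V(S)=\sum_{j=1}^k|v_j(i)|^2.
\end{equation}
Taking $\xi_i=z-z_i$ and comparing coefficients we get
\begin{equation}\label{sym}
F(w(V))=\sum_SP_V(S)F(z_S)\quad\text{for all symmetric }F\in\calM_k.
\end{equation}

For a configuration of size $r$, let $U$ be the $n\times r$ matrix with rows
$u_i^*$ and let $\calK=\ker U^*$. The columns of $U$ are orthonormal, so
$\dim\calK=d$. Conversely, every subspace of codimension $r$ is the space
$\calK$ of some configuration: take for the columns of $U$ an orthonormal basis
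of its orthogonal complement.

\begin{lemma}\label{l-comp}
One has $q(z)=\det(zI_d-Z_\calK)$. Moreover, there are $k$-dimensional
subspaces $V_J\subseteq\calK$, $J\in Q_{k,d}$, such that $w(V_J)=w_J$ and
$$\sum_{J\in Q_{k,d}}P_{V_J}(S)=b_S,\qquad S\in Q_{k,n}.$$
In particular, $b_S=P_\calK(S)$ when $|S|=d$.
\end{lemma}

\begin{proof}
By Schur's theorem, $\calK$ has an orthonormal basis $v_1,\ldots,v_d$ in which
$Z_\calK$ is triangular. Complete it by the columns of $U$ to an orthonormal
basis of $\bC^n$. In this basis $f(z)=U^*(zI_n-Z)^{-1}U$ is a corner block of
the inverse of $zI_n-Z$, and the complementary block of $zI_n-Z$ is
$zI_d-Z_\calK$. Jacobi's formula for complementary minors gives the first
assertion.

Number the $w_j$ as they appear on the diagonal of $Z_\calK$ and let $V_J$ be
spanned by the $v_j$ with $j\in J$. A principal submatrix of a triangular
matrix is triangular, so $w(V_J)=w_J$. If $M$ has columns $v_1,\ldots,v_d$,
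then $MM^*=I_n-UU^*$, and the Cauchy-Binet formula gives
\[
\sum_JP_{V_J}(S)=\det(M_SM_S^*)=\det(I_k-U_SU_S^*)
=\det(I_r-U_S^*U_S)=b_S.\qedhere
\]
\end{proof}

Consequently \eqref{dbs} follows, by summation over $J$, once we know that
\begin{equation}\label{local}
\Psi(w(V))\le\sum_{S\in Q_{k,n}}P_V(S)\Psi(z_S)
\end{equation}
for every $k$-dimensional subspace $V$. We use the following theorem of Lyons
\cite[\S6]{Ly}. It says that $P_V$ stochastically dominates $P_{V'}$, and we
state it in the equivalent form provided by Strassen's theorem \cite{St}.

\begin{lemma}[Lyons]\label{l-lyons}
If $V'\subseteq V$ are subspaces of $\bC^n$, there are random sets $S'$ and
$S$ with laws $P_{V'}$ and $P_V$ such that $S'\subseteq S$ almost surely.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t-all}]
Choose an orthonormal basis $v_1,\ldots,v_k$ of $V$ in which $Z_V$ is
triangular, and order $w(V)$ along the diagonal. Let $V_j$ be spanned by
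$v_1,\ldots,v_j$. Apply Lemma~\ref{l-lyons} to each pair
$V_{j-1}\subset V_j$ and use the resulting conditional laws as the transitions
of a Markov chain. This produces random sets
$$\emptyset=S_0\subset S_1\subset\cdots\subset S_k,$$
where $S_j$ has $j$ elements and law $P_{V_j}$. Let $\tau(j)$ be the element
of $S_j\setminus S_{j-1}$. Then $\tau$ is an injection whose range has law
$P_V$. By \eqref{marg},
$$\Pr(\tau(j)=i)=\Pr(i\in S_j)-\Pr(i\in S_{j-1})=|v_j(i)|^2.$$
Thus $\bE z_{\tau(j)}=\langle Zv_j,v_j\rangle$, which is the $j$th coordinate
of $w(V)$. Together with \eqref{sym} this gives $\bE F(z_\tau)=F(w(V))$ for all
$F\in\calE_k$. Lemma~\ref{l-label} now yields \eqref{local}.
\end{proof}

\subsection{Proof of Theorem~\ref{t-multi}}

The collinear case rests on a convexity property of interlacing pencils.

\begin{lemma}\label{l-pencil}
Let $\alpha_1\le\beta_1\le\alpha_2\le\cdots\le\alpha_k\le\beta_k$. For
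$0\le t\le1$ let $\lambda(t)$ be the list of zeros of
$$q_t(z)=(1-t)\prod_{j=1}^k(z-\alpha_j)+t\prod_{j=1}^k(z-\beta_j).$$
Then $\Psi(\lambda(t))\le(1-t)\Psi(\alpha)+t\Psi(\beta)$ for every symmetric
$\calM_k$-convex $\Psi$.
\end{lemma}

\begin{proof}
By continuity we may assume that the interlacing is strict. For $0<t<1$ the
polynomial $q_t$ changes sign on each interval $(\alpha_j,\beta_j)$, so it has
one simple zero $\lambda_j(t)$ there, depending smoothly on $t$. A point of
this interval is a zero of $q_t$ for at most one $t$. Hence $\lambda_j$
increases from $\alpha_j$ to $\beta_j$, and $\dot\lambda_j\ge0$.

Differentiate $q_t(z)=\prod_l(z-\lambda_l(t))$ twice in $t$ and put
$z=\lambda_j(t)$. Since $q_t$ is affine in $t$, we obtain
\begin{equation}\label{gold}
\ddot\lambda_j=2\sum_{l\ne j}
\frac{\dot\lambda_j\dot\lambda_l}{\lambda_j-\lambda_l}.
\end{equation}
For $F\in\calM_k$ it follows that
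\begin{equation}\label{second}
\begin{split}
\frac{d^2}{dt^2}F(\lambda)
&=2\sum_{j<l}\dot\lambda_j\dot\lambda_l
\Big(\partial_j\partial_lF+
\frac{\partial_jF-\partial_lF}{\lambda_j-\lambda_l}\Big)\\
&=2\sum_{j<l}\dot\lambda_j\dot\lambda_l\,
\frac{F(\lambda)-F(\lambda_{(j\,l)})}{(\lambda_j-\lambda_l)^2},
\end{split}
\end{equation}
where $(j\,l)$ is a transposition. To check the second equality, write
$F=c_0+c_1x_j+c_2x_l+c_3x_jx_l$ with the other variables fixed. In both sums
the factor multiplying $\dot\lambda_j\dot\lambda_l$ is then
$(c_1-c_2)/(\lambda_j-\lambda_l)$.

If the lemma were false, then for small $\eps>0$ the function
$$\Psi(\lambda(t))-(1-t)\Psi(\alpha)-t\Psi(\beta)-\eps t(1-t)$$
would attain its maximum at some $t^*\in(0,1)$. Let $F\in\calM_k$ support
$\Psi$ at $\lambda(t^*)$. After $\Psi(\lambda(t))$ is replaced by
$\Re F(\lambda(t))$, the function still has a maximum at $t^*$. At that point
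$\Re F(\lambda_{(j\,l)})\le\Psi(\lambda)=\Re F(\lambda)$, because $\Psi$ is
symmetric. By \eqref{second} the second derivative at $t^*$ is at least
$2\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-multi} (i)]
An affine change of the complex variable preserves the class of symmetric
$\calM_k$-convex functions. We may therefore assume that the points are real
and $z_1\le\cdots\le z_n$. We prove \eqref{local}, for all $k$, $V$ and $\Psi$,
by induction on $n$. The cases $k=0$ and $n=1$ are trivial. If $V$ lies in
$\bC^{n-1}=e_n^\perp$, the induction hypothesis applies.

Otherwise $V'=V\cap\bC^{n-1}$ has dimension $k-1$. Put $V_1=V'\oplus\bC e_n$.
Then $w(V_1)=(w(V'),z_n)$, and \eqref{local} for $V_1$ follows from the
induction hypothesis for $V'$ and $\Psi(\,\cdot\,,z_n)$. If $V\ne V_1$, then
$$V=V'\oplus\bC\big(\sqrt{1-t}\,y+\sqrt t\,e_n\big)$$
for some $0<t<1$ and some unit vector $y\in\bC^{n-1}$ orthogonal to $V'$. The
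space $V_0=V'\oplus\bC y$ lies in $\bC^{n-1}$, so it satisfies \eqref{local}.
Computing the minors $\det M_S$ separately for $n\notin S$ and $n\in S$, we
find
$$P_V=(1-t)P_{V_0}+tP_{V_1}.$$
By \eqref{cb} the characteristic polynomials of $Z_V$, $Z_{V_0}$ and $Z_{V_1}$
satisfy the same linear relation. Let $\alpha=w(V_0)$ and $\beta=w(V_1)$, in
increasing order. By Cauchy's interlacing theorem for $V'\subset V_0$, and
since $\alpha_k\le z_n=\beta_k$, these lists interlace as in
Lemma~\ref{l-pencil}. Therefore
\[
\Psi(w(V))\le(1-t)\Psi(w(V_0))+t\Psi(w(V_1))\le\sum_SP_V(S)\Psi(z_S).\qedhere
\]
\end{proof}

For scalar charges we vary the charges instead. Fix distinct points
$z_1,\ldots,z_n$. For $a$ in the simplex
$\Delta=\{a\in[0,1]^n:\sum_ia_i=1\}$ let $w(a)$ be the list of zeros of
$q_a(z)=\sum_ia_i\prod_{l\ne i}(z-z_l)$. On the interior of $\Delta$ consider
the operator
$$L=\sum_{i<l}a_ia_lD_{il}^2,\qquad
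D_{il}=\frac{\partial}{\partial a_i}-\frac{\partial}{\partial a_l}.$$

\begin{lemma}\label{l-harm}
Near an interior point of $\Delta$ at which $q_a$ has simple zeros, one has
$L\big(F(w(a))\big)=0$ for all $F\in\calM_{n-1}$.
\end{lemma}

\begin{proof}
Since $q_a(z_i)\ne0$, the $w_j$ are simple zeros of $f$ and depend smoothly on
$a$. Put $c_{ji}=(w_j-z_i)^{-1}$. Implicit differentiation gives
$D_{il}w_j=-(c_{ji}-c_{jl})/f'(w_j)$. For $j\ne h$,
\begin{align*}
\sum_{i<l}a_ia_l(c_{ji}-c_{jl})(c_{hi}-c_{hl})
&=\sum_ia_ic_{ji}c_{hi}-f(w_j)f(w_h)\\
&=\frac{f(w_j)-f(w_h)}{w_h-w_j}-f(w_j)f(w_h)=0.
\end{align*}
Hence the mixed second derivatives of $F$ drop out of the chain rule. The pure
second derivatives of $F$ vanish, so
$L(F(w))=\sum_j\partial_jF(w)\,Lw_j$. Apply this to $F(x)=\prod_j(z-x_j)$. Since
$q_a(z)$ is linear in $a$, we get $\sum_j(Lw_j)\prod_{h\ne j}(z-w_h)=0$ for all
$z$. Thus $Lw_j=0$ for all $j$, and the lemma follows.
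\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-multi} (ii)]
By continuity we may assume that the $z_i$ are distinct. It suffices to treat
$k=n-1$: the general case follows by applying this one to the function
$x\mapsto\sum_{J\in Q_{k,n-1}}\Psi(x_J)$. So we must show that
$$g(a)=\Psi(w(a))-\sum_{i=1}^na_i\Psi(z_{[n]\setminus\{i\}})\le0,
\qquad a\in\Delta.$$
We use induction on $n$, the case $n=2$ being ordinary convexity. If $a_i=0$,
then $w(a)$ consists of $z_i$ and the equilibrium points of the other charges.
The induction hypothesis for $\Psi(\,\cdot\,,z_i)$ then gives $g(a)\le0$.

Suppose that $\max g>\eps>0$. Then $g(a)+\eps\sum_ia_i^2$ attains its maximum
at an interior point $a^*$. Fix an ordering $w^*$ of $w(a^*)$ and let
$F\in\calM_{n-1}$ support $\Psi$ at $w^*$. Since $\Psi$ is symmetric, we may
average $F$ over the permutations that fix $w^*$, and so assume that $F$ is
invariant under them.

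For $a$ near $a^*$, label the zeros so that $w_j(a)$ is near $w_j^*$. They fall
into clusters, one for each distinct zero of $q_{a^*}$. By the invariance of
$F$, the value $F(w(a))$ is a polynomial in the power sums of these clusters.
The power sums are given by contour integrals, so $F(w(a))$ is smooth near
$a^*$. The discriminant of $q_a$ is a polynomial in $a$ that does not vanish at
the vertices of $\Delta$. Hence Lemma~\ref{l-harm} applies on a dense set, and
$L(F(w(a)))=0$ at $a^*$ by continuity. The smooth function
$$\Re F(w(a))-\sum_ia_i\Psi(z_{[n]\setminus\{i\}})+\eps\sum_ia_i^2$$
has a local maximum at $a^*$. But applying $L$ to it at $a^*$ gives
$4\eps\sum_{i<l}a_i^*a_l^*>0$, a contradiction.
\end{proof}

\begin{remark}
Equation \eqref{gold} is Calogero's goldfish system \cite{Ca}. The
orthogonality relation in Lemma~\ref{l-harm} is the classical orthogonality of
elliptic coordinates on the sphere, here with complex parameters. Up to a
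constant factor, $L$ is the generator of the Wright-Fisher diffusion without
mutation.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t-multi} (iii)]
Here $\Psi=\Re G_0+\sum_\nu(\Re G_\nu)^2$ with $G_0,G_\nu\in\calM_k$. Average
this representation over $\Sigma_k$. By \eqref{sym} the first term then gives
equality in \eqref{local}. It remains to prove \eqref{local} for
$\Psi(x)=\sum_\pi(\Re G(x_\pi))^2$, where $G\in\calM_k$.

Let $v_1,\ldots,v_k$ be an orthonormal basis of $V$ in which $Z_V$ is
triangular, with diagonal $w$. In $\ell^2([n]^k)$ consider the orthonormal
vectors $v_\pi=v_{\pi(1)}\otimes\cdots\otimes v_{\pi(k)}$ and the vector
$\eta=\sum_\pi\sgn(\pi)v_\pi$. Thus $\eta(i_1,\ldots,i_k)=\det(v_j(i_l))$, and
$\langle y_1\otimes\cdots\otimes y_k,\eta\rangle=\det(\langle y_l,v_j\rangle)$
for all $y_l\in\bC^n$. Let $G$ act as multiplication by
$G(z_{i_1},\ldots,z_{i_k})$.

If $G=\prod_{l\in T}x_l$, then $\langle Gv_\pi,\eta\rangle$ is $\sgn(\pi)$
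times the principal minor of $Z_V$ indexed by $\pi(T)$. This minor equals
$G(w_\pi)$. In the same way $\overline G$ gives the corresponding minor of
$Z_V^*$, which equals $\overline{G(w_\pi)}$. By linearity,
$$\Re G(w_\pi)=\sgn(\pi)\,\langle v_\pi,(\Re G)\eta\rangle,
\qquad G\in\calM_k.$$
Bessel's inequality gives
$\Psi(w)\le\|(\Re G)\eta\|^2=\sum_SP_V(S)\Psi(z_S)$.
\end{proof}

\subsection{Proof of Theorems~\ref{t-opt}--\ref{t-false}}

Both theorems depend on one example. Let $\omega=e^{2\pi\ii/3}$ and let
$\eps>0$ be small. With indices $j=1,2,3$ read modulo $3$, take the six points
$$\zeta_j=\omega^j,\qquad\zeta_j'=(1-\eps)\zeta_j+\eps\zeta_{j+1},$$
and denote the corresponding basis vectors of $\bC^6$ by $e_j$ and $e_j'$. The
three vectors
$$v_j=\tfrac15\big(4e_j'-2e_j+2e_{j+1}+e_{j+1}'\big)$$
are orthonormal. Let $\calK$ be their span. It has codimension $3$, so it
belongs to a configuration of size $3$, which we call the {\em triangle
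configuration}. Put
$$s_j(x)=\frac{x-\zeta_j}{\zeta_{j+1}-\zeta_j},\qquad
G(x)=s_1(x_1)s_2(x_2)s_3(x_3),\qquad\theta=\arg(1+\eps\omega),$$
so that $\theta=\frac{\sqrt3}{2}\eps+O(\eps^2)$. Define a convex function
$\phi$ on $\bC$ and a symmetric $\calM_3$-convex function $\Psi_0$ by
$$\phi(u)=\max\big(0,-\Im(e^{-\ii\theta}u)\big),\qquad
\Psi_0(x)=\sum_{\pi\in\Sigma_3}\phi(G(x_\pi)).$$

\begin{lemma}\label{l-triangle}
For all sufficiently small $\eps>0$ the triangle configuration satisfies
$$\Psi_0(w)>\sum_{S\in Q_{3,6}}b_S\Psi_0(z_S).$$
\end{lemma}

\begin{proof}
The values of $s_j$ at
$\zeta_j,\zeta_j',\zeta_{j+1},\zeta_{j+1}',\zeta_{j+2},\zeta_{j+2}'$ are
$$0,\quad\eps,\quad1,\quad1+\eps\omega,\quad e^{\pi\ii/3},\quad
(1-\eps)e^{\pi\ii/3}.$$
The function $\phi$ vanishes at $0$ and on the sector $\theta\le\arg u\le\pi$.
Hence, if $x_1,x_2,x_3$ are among the six points and $\phi(G(x))\ne0$, each
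factor $s_j(x_j)$ equals $\eps$ or $1$. If all three factors equal $1$, the
$x_j$ are the three vertices $\zeta_1,\zeta_2,\zeta_3$. The set $S_0$ indexing
these vertices has weight $b_{S_0}=P_\calK(S_0)=0$, because the nonzero vector
$$v_1+v_2+v_3=e_1'+e_2'+e_3'\in\calK$$
vanishes on $S_0$. For every other set, $\phi(G(x))\le\eps\sin\theta$ in all
six orderings. Therefore
$$\sum_Sb_S\Psi_0(z_S)\le6\eps\sin\theta=O(\eps^2).$$

In the basis $v_1,v_2,v_3$ the off-diagonal entries of $Z_\calK$ have the form
$\frac4{25}(\zeta_j'-\zeta_j)$, so they are $O(\eps)$. The diagonal entries
$\mu_j=\langle Zv_j,v_j\rangle$ tend to the distinct limits
$(4\zeta_j+\zeta_{j+1})/5$. The characteristic polynomial is thus
$\prod_j(z-\mu_j)+O(\eps^2)$, and the equilibrium points can be labeled so that
$w_j=\mu_j+O(\eps^2)$. Since $s_j$ is affine,
$$s_j(\mu_j)=\frac{16\eps+4\cdot0+4\cdot1+(1+\eps\omega)}{25}
=\frac15\Big(1+\frac{16+\omega}{5}\,\eps\Big).$$
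It follows that $G(w)=5^{-3}\big(1+\frac35(16+\omega)\eps\big)+O(\eps^2)$, and
\[
\Psi_0(w)\ge\phi(G(w))
=5^{-3}\Big(\theta-\frac35\cdot\frac{\sqrt3}{2}\,\eps\Big)+O(\eps^2)
=\frac{\sqrt3}{625}\,\eps+O(\eps^2).\qedhere
\]
\end{proof}

From now on we fix such an $\eps$, with $0<\theta<\pi/3$. The next lemma allows
us to freeze some of the variables.

\begin{lemma}\label{l-freeze}
Let $\calF$ be an admissible space in $k$ variables, and consider a
configuration with $l\le k$ equilibrium points $w=(w_1,\ldots,w_l)$. Adjoin to
it real points $y=(y_{l+1},\ldots,y_k)$ with zero charge, where
$\max_i\Re z_i<y_{l+1}<\cdots<y_k$. Suppose that the enlarged configuration
satisfies the de Bruijn-Springer relation for $\calF$. Then there is a random
injection $\tau:[l]\to[n]$, whose range has law $(b_S)_{S\in Q_{l,n}}$, such that
$$\bE F(z_\tau,y)=F(w,y),\qquad F\in\calF.$$
\end{lemma}

\begin{proof}
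The enlargement replaces $\calK$ by $\calK\oplus\bC^{k-l}$. The equilibrium
points become $(w,y)$. A set of $k$ indices has weight zero unless it consists
of all the new indices and some $S\in Q_{l,n}$, in which case its weight is
$b_S$. Lemma~\ref{l-label} provides a random ordering $X=(X_1,\ldots,X_k)$ of
the points of a set with this law, such that $\bE F(X)=F(w,y)$ for $F\in\calF$.
If $l<k$, then $\bE X_k=y_k$, while every other point has real part less than
$y_k$. So $X_k=y_k$ almost surely. Repeating the argument with the remaining
points gives $X_j=y_j$ for $j=k-1,\ldots,l+1$. The first $l$ labels define
$\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-opt}]
Sufficiency is contained in Theorems~\ref{t-all} and~\ref{t-multi}. For
necessity, note that the size of a configuration can be raised from $r$ to
$r+1$ by adjoining a copy of $z_1$ with charge $e_{r+1}e_{r+1}^*$. This
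preserves $q$ and the old weights, and sets containing the new index have
weight zero.

Suppose first that the relation for $\calF$ holds for all collinear
configurations of size $r$. Place scalar charges $\frac12$ at two real points
$x,x'$, raise the size to $r$, and apply Lemma~\ref{l-freeze} with $l=1$. For
$F\in\calF$ we obtain
$$F\big(\tfrac12(x+x'),y\big)=\tfrac12F(x,y)+\tfrac12F(x',y)$$
on a nonempty open subset of $\bR^{k+1}$, hence identically. Thus $F$ is affine
in its first variable. By permutation invariance, $\calF\subseteq\calM_k$. This
proves (ii) and (iii).

Now let $r\ge3$ and suppose that the relation holds for all configurations of
size $r$. We already know that $\calF\subseteq\calM_k$. Assume that
$F\in\calF\setminus\calE_k$. Some homogeneous part of $F$ of degree at least
two is not symmetric, so it is changed by a transposition. After permuting the
variables we may assume that this is $(1\,2)$. Then $\calF$ contains
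$$F(x)-F(x_{(1\,2)})=(x_1-x_2)H(x_3,\ldots,x_k),$$
where $H$ is multiaffine and nonconstant. In particular $k\ge3$, and after a
further permutation $\partial_3H\ne0$.

Raise the size of the triangle configuration to $r$ and apply
Lemma~\ref{l-freeze} with $l=3$, choosing $y=(y_4,\ldots,y_k)$ so that
$\partial_3H(y)\ne0$. Consider the space of all $R\in\calM_3$ with
$\bE R(z_\tau)=R(w)$. It contains the restrictions to $(x_4,\ldots,x_k)=y$ of
all members of $\calF$. Hence it contains $1,x_1,x_2,x_3$, the polynomial
$(x_1-x_2)x_3$, and the permutations of the latter. By \eqref{sym} it also
contains $\Pi_{3,2}$ and $\Pi_{3,3}$. These polynomials span $\calM_3$.
Lemma~\ref{l-label} now gives $\Psi_0(w)\le\sum_Sb_S\Psi_0(z_S)$, contrary to
Lemma~\ref{l-triangle}. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-false}]
We keep the symbols $w$, $z_S$ and $b_S$ for the triangle configuration. Let
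$T,\delta>0$. Move its six points by the map $x\mapsto1+\delta x$, and adjoin
the points $\omega/T$ and $\omega^2/T$ with zero charge. The five equilibrium
points are the $1+\delta w_j$ and the two uncharged points. As in
Lemma~\ref{l-freeze}, every five-element set of nonzero weight consists of the
uncharged points and a triple $S$, and its weight is $b_S$. In \eqref{hier}
take $k=5$, $m=3$ and
$$t_j=\frac1{1+\delta\zeta_j}\quad(j=1,2,3),\qquad t_4=t_5=T,\qquad
\Phi(u)=\phi\big(-\ii(u-1)\big).$$
The function $\Phi$ is real affine on each side of the line
$\Gamma=1+\ii e^{\ii\theta}\bR$, which is neither horizontal nor vertical.

On both sides of \eqref{dbs}, divide the $120$ permutations into $20$ classes
of six, according to which multiplier is assigned to each uncharged point. In
two of the classes these multipliers are $t_4$ and $t_5$. To evaluate them we
use the identity
$$\Pi_{5,3}(\xi_1,\xi_2,\xi_3,\omega,\omega^2)=1+\prod_{j=1}^3(\xi_j-1).$$
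For $\xi_j=t_j(1+\delta x_j)$ we have $\xi_j-1=\delta t_j(x_j-\zeta_j)$. Since
$(\omega-1)^3=3\sqrt3\,\ii$, the right-hand side equals $1+\ii cG(x)$, where
$c=3\sqrt3\,\delta^3/(1+\delta^3)>0$. These two classes therefore contribute
$2c\Psi_0(w)$ to the left side of \eqref{dbs} and $2c\sum_Sb_S\Psi_0(z_S)$ to
the right side. The first contribution is strictly larger, by
Lemma~\ref{l-triangle}.

In any other class the arguments of $\Phi$ have the form $H(x_\pi)$, where
$H\in\calM_3$ depends on the class, $\pi\in\Sigma_3$, and $x$ is $w$ or some
$z_S$. As $\delta\to0$, all the arguments in the class tend to the same limit.
This limit is
$$\Pi_{5,3}(1,1,T,\omega/T,\omega^2)=-\ii\sqrt3\,T+O(1),$$
or its complex conjugate, or
$$\Pi_{5,3}(1,T,T,\omega/T,\omega^2/T)=T^2+O(T),$$
where the error terms refer to $T\to\infty$. Fix $T$ so large that none of
these three numbers lies on $\Gamma$. For small $\delta$ the arguments in each
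class lie on one side of $\Gamma$, where $\Phi$ is affine. Since
$\sum_\pi H(x_\pi)$ is symmetric and multiaffine, \eqref{sym} shows that the
class contributes equally to both sides. Hence \eqref{dbs} fails.
\end{proof}

\begin{remark}
Both sides of \eqref{dbs} depend continuously on the configuration. The
counterexamples can therefore be perturbed so that the points are distinct and
all charges are nonzero.
\end{remark}

\subsection{Proof of Theorem~\ref{t-inf}}

For large $N$ the matrix $T_N=\sum_{i\le N}A_i$ is invertible. The points $z_i$
and the vectors $T_N^{-1/2}u_i$, $i\le N$, then form a configuration of size
$r$. For $S\in Q_{k,N}$ its weight is
$$b_S^{(N)}=\frac{\det\big(T_N-\sum_{i\in S}A_i\big)}{\det T_N}
=\det\big(I_k-U_ST_N^{-1}U_S^*\big),$$
where $U_S$ has rows $u_i^*$, $i\in S$. The matrices in the last determinant
lie between $0$ and $I_k$ and increase with $N$. Hence $b_S^{(N)}$ increases to
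a limit $b_S\in[0,1]$.

Take finitely many members $w_1,\ldots,w_p$ of the list $(w_j)$. By Hurwitz's
theorem, for large $N$ the list of equilibrium points of the $N$th
configuration contains a sublist $w_1^{(N)},\ldots,w_p^{(N)}$ with
$w_j^{(N)}\to w_j$. Since $\Psi\ge0$, Theorem~\ref{t-all} or
Theorem~\ref{t-multi} gives
$$\sum_{J\in Q_{k,p}}\Psi\big(w_J^{(N)}\big)
\le\sum_{S\in Q_{k,N}}b_S^{(N)}\Psi(z_S)\le\sum_{|S|=k}b_S\Psi(z_S).$$
Let $N\to\infty$ and then take the supremum over $p$. \qed

\section{Charges of size two and other weights}\label{s-open}

Theorem~\ref{t-opt} is complete for $r=1$, for every $r\ge3$, and for collinear
configurations. Since $\calE_k=\calM_k$ for $k\le2$, the answer is also known
for all $r$ when $k\le2$. In the remaining case we know only that the relation
holds for $\calE_k$ and fails for admissible spaces not contained in $\calM_k$.

\begin{problem}
Let $k\ge3$. Does every configuration of size $2$ satisfy the
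de Bruijn-Springer relation for $\calM_k$?
\end{problem}

The triangle configuration works because one triple of points has weight zero.
It does not exclude a labeling whose range has a different law, depending on
the positions of the points.

\begin{problem}
Given a configuration of any size, is there a random injection
$\tau:[d]\to[n]$ such that $\bE F(z_\tau)=F(w)$ for all $F\in\calM_d$?
\end{problem}

One might try to construct $\tau$ so that $\tau(J)$ has law $P_{V_J}$ for every
$J\subseteq[d]$. For general orthonormal systems this is impossible, by an
example of Drury \cite{Dr}; related coupling questions are posed in
\cite[\S10]{Ly}. The proof of Theorem~\ref{t-all} achieves it along one chain
of sets $J$.

\end{document}
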